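# The Range of Critical Exponents in DNA Unzipping with Long Range Correlated Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the average number $\langle X\rangle$ of DNA base pairs opened by a force at a distance $f$ below its critical value, without any Fokker-Planck approximation. For every stationary sequence and every temperature $T$ we prove $\langle X\rangle\ge T/f$, which excludes the finite limit obtained by Lam and Zhen. For Gaussian noise with autocorrelation decaying as $t^{-\alpha}$, $0<\alpha<1$, we prove the law $\langle X\rangle\propto f^{-2/\alpha}$ predicted by Lubensky and Nelson and identify its amplitude. Real binding energies are bounded, and for bounded noise we show that the autocorrelation does not determine the critical exponent $\nu$. The possible values form exactly the interval $1+1/\alpha\le\nu\le\infty$, and exactly $2/\alpha\le\nu\le\infty$ for sign-symmetric noise. All of them occur in two-letter sequences with one and the same autocorrelation function. We also give a formula for $\nu$ in terms of moments of the integrated noise, valid for any bounded noise distribution.

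PACS numbers: 87.14.gk, 87.15.A-, 05.40.-a

## I. Introduction

Single molecule experiments can separate the two strands of DNA mechanically and follow the fork as it moves along the sequence [1]. Since a GC pair binds more strongly than an AT pair, the fork moves in a random energy landscape. In natural DNA this landscape has correlations that decay as a power of the distance [2]. We ask how such correlations change the response to a force close to the critical one.

Lubensky and Nelson [3] showed that the divergence $\langle X\rangle\propto1/f$ of a homogeneous molecule becomes $1/f^2$ for an uncorrelated sequence. For correlations decaying as $t^{-\alpha}$, a scaling argument led them to $f^{-2/\alpha}$. Allahverdyan and Gevorkian [4] obtained the much weaker divergence $f^{-\alpha}\ln(1/f)$ from an approximate Fokker-Planck equation, and attributed the disagreement to finite temperature. Allahverdyan et al. [5] simulated finite chains and found strong variations between sequences. Lam and Zhen [6] derived an approximate Fokker-Planck equation for a general autocorrelation function. They concluded that $\langle X\rangle$ stays finite at $f=0$, so that long range correlations stabilize the molecule.

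At zero temperature the model is equivalent to a queue in heavy traffic, and several special inputs are understood in that setting. For Gaussian input, the rescaled workload converges in distribution to that of fractional Brownian motion [7]. Heavy-tailed renewal input has a stable scaling limit [8], and the mean workload can be infinite [9]. In the related pinning model, binary correlated disorder is also known to produce special critical behavior [10]. These works treat particular distributions. We know of no earlier result that determines which exponents are compatible with a given decay of correlations.

Here we answer that question at every temperature $T>0$. With $\nu$ the exponent of the divergence of $\langle X\rangle$, the answer is as follows.

| Noise with autocorrelation decaying as $t^{-\alpha}$ | Possible exponents |
|---|---|
| Gaussian | $\nu=2/\alpha$ |
| Bounded and sign-symmetric | every $\nu\in[2/\alpha,\infty]$, and no other |
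| Bounded | every $\nu\in[1+1/\alpha,\infty]$, and no other |

In every case $\nu>2$, so the divergence is stronger than for white noise.

Section II defines the model. Section III derives exact relations from the Langevin equation and shows where the approximation of Ref. [6] fails. Section IV derives the formula for $\nu$, and Section V solves the Gaussian case. Section VI proves the lower bounds in the table, and Section VII constructs sequences for all the allowed values. Section VIII concludes.

## II. The Model

We use the model of Refs. [4-6]. The energy needed to open a length $x$ is

$$H(x)=fx+S(x),\qquad S(x)=\int_0^x\eta(t)\,dt ,\tag{1}$$

where $f>0$ and $\eta$ is the deviation of the binding energy from its mean. For a given sequence, the partition function, the free energy and the number of unzipped pairs are

$$Z=\int_0^\infty e^{-H(x)/T}dx,\qquad F=-T\ln Z,\qquad X=\partial_fF=\frac1Z\int_0^\infty x\,e^{-H(x)/T}dx .\tag{2}$$

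Brackets denote the average over sequences. We write $m(f)=\langle X\rangle$, $\|Y\|_q=\langle|Y|^q\rangle^{1/q}$ and $Y^\pm=\max(\pm Y,0)$. The sign $\sim$ means that a ratio tends to one, and $\asymp$ that it stays between two positive constants.

The noise is stationary with zero mean and finite variance, and its autocorrelation $K(t)=\langle\eta(0)\eta(t)\rangle$ tends to zero. Then

$$v(x)\equiv\langle S(x)^2\rangle=2\int_0^x(x-t)K(t)\,dt=o(x^2).\tag{3}$$

By the ergodic theorem $S(x)/x\to0$ almost surely, so the integrals in Eqn. (2) converge. For a chain of length $L$, the value of $X$ increases with $L$. Hence $m(f)$, finite or not, is the thermodynamic limit of the finite chain averages. It decreases with $f$, because $-T\partial_fX$ is a thermal variance.

Long range correlated noise is defined by

$$K(t)\sim\sigma t^{-\alpha}\quad(t\to\infty),\qquad \sigma>0,\quad 0<\alpha<1 ,\tag{4}$$

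which gives

$$v(x)\sim c\,x^{2-\alpha},\qquad c=\frac{2\sigma}{(1-\alpha)(2-\alpha)} .\tag{5}$$

Finite range noise with intensity $D=\int_0^\infty K\,dt>0$ obeys $v(x)\sim cx^{2-\alpha}$ with $\alpha=1$ and $c=2D$. The kernel used in Ref. [6] is constant for $|t|\le1$. A covariance with that property is constant everywhere, so we retain only its tail, Eqn. (4).

We call the noise *bounded* if $|\eta|\le\Delta$ for some constant $\Delta$. We call it *symmetric* if the processes $\eta$ and $-\eta$ have the same law. The critical exponent is

$$\nu=\limsup_{f\to0}\frac{\ln m(f)}{\ln(1/f)} .\tag{6}$$

## III. Exact Consequences of the Langevin Equation

Let $Z_f(t)$, $F_f(t)$ and $X_f(t)$ be the quantities in Eqn. (2) for the chain that begins at $t$. They are stationary in $t$. Put

$$Q(t)=\int_t^\infty e^{-H(x)/T}dx=e^{-H(t)/T}Z_f(t),\qquad J_f(t)=-T\frac{Q'(t)}{Q(t)}=\frac{T}{Z_f(t)} .$$

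Integrating $J_f$ gives the Langevin equation of Refs. [4-6] in the form

$$S(x)=\int_0^x\big(J_f(t)-f\big)\,dt+F_f(0)-F_f(x).\tag{7}$$

Divide by $x$ and let $x\to\infty$. Since $F_f$ is stationary, the average of $J_f$ over $[0,x]$ tends to $f$ in probability. Since $J_f>0$, the ergodic theorem shows that this average also tends to a conditional expectation of $J_f$. Therefore

$$\langle J_f\rangle=T\langle e^{F/T}\rangle=f .\tag{8}$$

This sum rule was noted in Ref. [4].

The thermal probability that the fork lies beyond $x$ is $Q(x)/Q(0)$, so

$$X_f(0)=\int_0^\infty\exp\Big[-\frac1T\int_0^xJ_f(t)\,dt\Big]dx .\tag{9}$$

Jensen's inequality and Eqn. (8) now give

$$\boxed{\,m(f)\ge T/f\,}\tag{10}$$

for every stationary noise. The right side is the value for a homogeneous molecule. This rules out both the finite limit of Ref. [6] and the weak divergence of Ref. [4].

The sum rule also locates the failure in Ref. [6]. The stationary density $P(F)$ used there solves

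$$(GP)'=(f-Te^{F/T})P,\qquad G(F)=\int_0^\infty K(s)\exp(-se^{F/T})\,ds .$$

Under Eqn. (4), $G$ grows as $e^{-(1-\alpha)F/T}$ when $F\to-\infty$, so $1/G$ is integrable there. Consequently $GP$ tends to a positive constant at $-\infty$, while it vanishes at $+\infty$. Integrating over $F$ gives $T\langle e^{F/T}\rangle=f+(GP)(-\infty)>f$, in contradiction with Eqn. (8).

In the rest of this section the noise is bounded. We shall bound its variance by the unzipped length.

From $Z_f\ge T/(f+\Delta)$ we have $0<J_f\le f+\Delta$. By Eqn. (8), the variance of $J_f$ is then at most $\Delta f$. Also $T/(3\Delta)\le Z_{2\Delta}\le T/\Delta$. For $f<2\Delta$, inserting $F_f=F_{2\Delta}-\int_f^{2\Delta}X_y\,dy$ into Eqn. (7) gives

$$S(x)=\int_0^x(J_f-f)\,dt-\int_f^{2\Delta}\delta_y(x)\,dy+r,\qquad \delta_y(x)=X_y(0)-X_y(x),\tag{11}$$

with $|r|\le T\ln3$.

Splitting the integral in Eqn. (9) at $x$ shows that $\delta_y(x)\le x$. This one-sided bound controls the whole second moment, by a squaring argument like that of Kingman [11]. The variables $A=\min(X_y(0),N)$ and $B=\min(X_y(x),N)$ have the same law, and $A-B\le x$. Hence

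$$\langle(A-B)^2\rangle=2\langle A(A-B)\rangle\le2x\langle A\rangle .$$

Letting $N\to\infty$ and using Fatou's lemma,

$$\langle\delta_y(x)^2\rangle\le2x\,m(y).\tag{12}$$

Minkowski's inequality applied to Eqn. (11) now yields, for all $x>0$ and $0<f<2\Delta$,

$$\sqrt{v(x)}\le x\sqrt{\Delta f}+\sqrt{2x}\int_f^{2\Delta}\sqrt{m(y)}\,dy+T\ln3 .\tag{13}$$

For the negative part of $S$ we use instead $J_f>0$ and $(\delta_y^+)^2\le xX_y(0)$. This gives

$$\|S(x)^-\|_2\le xf+\sqrt x\int_f^{2\Delta}\sqrt{m(y)}\,dy+T\ln3 .\tag{14}$$

As a first application, suppose that $\nu<2$, so that $\int_0^{2\Delta}\sqrt m\,dy<\infty$. The squaring argument also applies to $(X_y-N)^+$, and gives

$$\|\delta_y(x)\|_2\le N+\sqrt{2x\,\langle(X_y-N)^+\rangle}.$$

Since $N$ is arbitrary, $\|\delta_y(x)\|_2=o(\sqrt x)$ as $x\to\infty$. Take norms in Eqn. (11) and let $f\to0$. Dominated convergence, with Eqn. (12) as the dominating bound, gives $v(x)=o(x)$. Thus *$\nu\ge2$ for every bounded noise for which $v(x)/x$ does not tend to zero.*

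## IV. Derivation of a Formula for the Critical Exponent

We first show that temperature does not affect the critical behavior. Define

$$W_f=-\min_{x\ge0}H(x),\qquad w(f)=\langle W_f\rangle,\qquad \phi(f)=-\langle F\rangle ,$$

and fix $0<\epsilon<1$. We have $-H(x)\le W_{(1-\epsilon)f}-\epsilon fx$, which bounds $Z$ from above.

For a lower bound, let $[n,n+1]$ be a unit interval containing a minimum of $H$ at the force parameter $(1+\epsilon)f$. Put $e_n=\int_n^{n+1}|\eta|\,dt$. Throughout that interval, $-H\ge W_{(1+\epsilon)f}-f-(e_n-\epsilon fn)$. Therefore

$$w\big((1+\epsilon)f\big)-f-R(\epsilon f)\le\phi(f)\le w\big((1-\epsilon)f\big)+T\ln\frac{T}{\epsilon f},\tag{15}$$

where $R(b)=\langle\sup_{n\ge0}(e_n-bn)\rangle$. For any $N>0$,

$$R(b)\le N+\sum_{n\ge0}\langle(e_0-N-bn)^+\rangle\le N+\langle e_0\rangle+\frac{\|(e_0-N)^+\|_2^2}{2b}.$$

Hence $R(b)=o(1/b)$, and all the error terms in Eqn. (15) are $o(1/f)$.

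We assume that $w$ is finite for some $f$. This is clear for bounded noise, and is shown in Section V for Gaussian noise. Since $-\phi'=m$ is decreasing, for $\Lambda>1$ we have

$$(\Lambda-1)f\,m(\Lambda f)\le\phi(f)-\phi(\Lambda f)\le(\Lambda-1)f\,m(f)\tag{16}$$

whenever $\phi(\Lambda f)$ is finite. For any $\gamma\ge2$, Eqns. (15) and (16) give the following rules as $f\to0$:

$$\begin{aligned}
w=O(f^{1-\gamma})\ &\Longleftrightarrow\ m=O(f^{-\gamma}),\\
w\asymp f^{1-\gamma}\ &\Longrightarrow\ m\asymp f^{-\gamma},\\
w\sim Af^{1-\gamma}\ &\Longrightarrow\ m\sim(\gamma-1)Af^{-\gamma}.
\end{aligned}\tag{17}$$

For the first rule take $\Lambda=2$, and integrate $m$ for the converse. For the second take $\Lambda$ large. For the third let $\epsilon\to0$ and then $\Lambda\to1$.

Now let $X_y^0$ be the first minimizer of $S(x)+yx$, and let $m_0(y)=\langle X^0_y\rangle$. The function $W_y$ is convex in $y$, has right derivative $-X_y^0$, and vanishes at infinity. Thus $W_f=\int_f^\infty X^0_y\,dy$, and the first rule in Eqn. (17) also holds with $m_0$ in place of $m$.

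We compare $m_0$ with the integrals

$$I_q=\int_0^\infty\Big\langle\Big(\frac{S(x)^-}{x}\Big)^q\Big\rangle dx,\qquad q>2 .\tag{18}$$

Let $g(x)$ be the length of the interval $\{y>0:X_y^0>x\}$. This function decreases with $x$, and

$$\int_0^\infty g(x)^q\,dx=q\int_0^\infty y^{q-1}X_y^0\,dy .\tag{19}$$

For every $y>0$ we have $-S(x)\le W_y+yx$. Letting $y$ decrease to $g(x)$ gives

$$S(x)^-\le\int_0^\infty\min(X_u^0,x)\,du=\int_0^xg(t)\,dt .$$

Hardy's inequality [12] states that $\int_0^\infty(x^{-1}\int_0^xg)^q\,dx\le(1-1/q)^{-q}\int_0^\infty g^q\,dx$. Thus the average of Eqn. (19) is at least $(1-1/q)^qI_q$.

For the opposite bound, note that $X^0_y=t>x$ implies $S(t)+yt\le0$. Hence $g(x)\le\sup_{t>x}S(t)^-/t$. Put $M(x)=\max_{t\le x}S(t)^-$ and $x_j=\lambda2^j$, with $j\in\mathbb Z$ and $1\le\lambda\le2$. Then

$$\int_0^\infty g^q\,dx\le\sum_kx_k\sum_{j>k}\Big(\frac{M(x_j)}{x_{j-1}}\Big)^q=2^q\sum_jx_j^{1-q}M(x_j)^q .\tag{20}$$

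We use the standard dyadic maximal inequality (see, e.g., Ref. [13]). By binary expansion, $[0,t]$ with $t<x_j$ splits into at most one dyadic interval of each length $x_i$, $i<j$. There are $2^{j-i}$ dyadic intervals of that length in $[0,x_j]$. Stationarity therefore gives

$$\|M(x_j)\|_q\le\sum_{i<j}2^{(j-i)/q}\,\|S(x_i)^-\|_q .\tag{21}$$

With $z_i=x_i^{1/q-1}\|S(x_i)^-\|_q$, this reads

$$x_j^{1/q-1}\|M(x_j)\|_q\le\sum_{i<j}2^{-(j-i)(1-2/q)}z_i .$$

By Young's convolution inequality, the sum over $j$ of the $q$-th powers is at most $(2^{1-2/q}-1)^{-q}\sum_iz_i^q$. Finally, $\int_1^2\sum_iz_i^q\,d\lambda/\lambda=I_q$. We obtain, for every stationary noise and every $q>2$,

$$\Big(1-\frac1q\Big)^qI_q\ \le\ q\int_0^\infty y^{q-1}m_0(y)\,dy\ \le\ \frac1{\ln2}\Big(\frac2{2^{1-2/q}-1}\Big)^qI_q .\tag{22}$$

For a random walk with independent steps, the discrete analogue of this comparison is an equality, by Spitzer's identity [14]. Eqn. (22) shows that it survives up to constants under arbitrary dependence.

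For bounded noise, $m_0(y)=0$ when $y\ge\Delta$. Since $m_0$ is monotone, finiteness of the middle integral implies $m_0=O(y^{-q})$. Conversely, the integral is finite if $m_0=O(y^{-\gamma})$ for some $\gamma<q$. We combine this with Eqn. (17) and the bound $\nu\ge2$ of Section III. For every bounded noise for which $v(x)/x$ does not tend to zero, and every $T>0$,

$$\boxed{\,\nu=\inf\{q>2:\ I_q<\infty\}\,}\tag{23}$$

with $\inf\emptyset=\infty$. The exponent is fixed by moments of order $q>2$ of the downward fluctuations of the energy, whereas $K$ gives only the variance.

## V. Gaussian Noise

Let $\eta$ be Gaussian with $v(x)\sim cx^{2-\alpha}$, where $0<\alpha\le1$. Define

$$\xi=(c/f^2)^{1/\alpha},\qquad S_f(t)=\frac{S(\xi t)}{f\xi},\qquad\text{so that}\qquad \frac{W_f}{f\xi}=\sup_{t\ge0}\,[-S_f(t)-t].$$

Because $v(x)\le K(0)x^2$, we have $v(x)\le Cx^{2-\alpha}$ for all $x$. Fix $q>2/\alpha$. Gaussianity gives

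$$\|S_f(t)-S_f(s)\|_q\le C_q|t-s|^{1-\alpha/2},$$

uniformly in $f$. Moreover $\langle S_f(t)^2\rangle\to t^{2-\alpha}$ as $f\to0$. By Kolmogorov's tightness criterion, $-S_f$ converges in law on compact intervals to the fractional Brownian motion $B$ with $\langle B(t)^2\rangle=t^{2-\alpha}$. This scaling limit is the one used in Ref. [7]. Here we also need convergence of the mean of the supremum.

Let $M_f(t)=\max_{s\le t}S_f(s)^-$. Eqn. (21) gives $\|M_f(t)\|_q\le C't^{1-\alpha/2}$. The suprema over a compact interval are therefore uniformly integrable. For the remainder we use $(M-a)^+\le M^q/a^{q-1}$:

$$\Big\langle\sup_{t\ge2^k}[-S_f(t)-t]^+\Big\rangle\le\sum_{j\ge k}\big\langle(M_f(2^{j+1})-2^j)^+\big\rangle\le C''\sum_{j\ge k}2^{j(1-q\alpha/2)} .$$

This tends to zero as $k\to\infty$, uniformly in $f$, and the same estimate holds for $B$. Thus $w(f)$ is finite and $w(f)\sim\mu_\alpha f\xi$, where

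$$\mu_\alpha=\Big\langle\sup_{t\ge0}\,[B(t)-t]\Big\rangle\in(0,\infty).$$

The last rule in Eqn. (17) gives, at every temperature,

$$\boxed{\,\langle X\rangle\sim\frac{2-\alpha}{\alpha}\,\mu_\alpha\Big(\frac{c}{f^2}\Big)^{1/\alpha}\,}\tag{24}$$

For $\alpha=1$ we have $\mu_1=1/2$ and $c=2D$, and we recover $D/f^2$ [3,5]. For $\alpha<1$, with $c$ given by Eqn. (5), this proves the exponent of Lubensky and Nelson in the model of Ref. [6]. Explicit bounds on $\mu_\alpha$ are given in Ref. [15].

## VI. Bounded Long Range Correlated Noise

Now let $\eta$ be any bounded noise obeying Eqn. (4). Suppose that $\limsup_{f\to0}f^\gamma m(f)<A$, with $\gamma>2$. Then

$$\int_f^{2\Delta}\sqrt{m(y)}\,dy\le\frac{\sqrt A}{\gamma/2-1}\,f^{1-\gamma/2}+O(1).\tag{25}$$

Take $\gamma=1+1/\alpha$, and put $f=ux^{-\alpha}$ in Eqn. (13), with $u>0$ fixed. Dividing by $x^{1-\alpha/2}$ and letting $x\to\infty$ gives

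$$\sqrt c\le\sqrt{\Delta u}+\frac{2\alpha}{1-\alpha}\sqrt{2A}\;u^{-(1-\alpha)/(2\alpha)} .$$

The choice $u=(1-\alpha)^2c/\Delta$ turns this into $8A\ge\Delta u^{1/\alpha}$. Hence

$$\boxed{\,\limsup_{f\to0}f^{1+1/\alpha}\langle X\rangle\ge\frac\Delta8\left[\frac{2(1-\alpha)\sigma}{(2-\alpha)\Delta}\right]^{1/\alpha}}\tag{26}$$

and in particular $\nu\ge1+1/\alpha$.

If the noise is also symmetric, then $\|S(x)^-\|_2^2=v(x)/2$. Take $\gamma=2/\alpha$ and put $f=ux^{-\alpha/2}$ in Eqn. (14). The same limit gives

$$\sqrt{c/2}\le u+\frac\alpha{1-\alpha}\sqrt A\;u^{1-1/\alpha}.$$

The choice $u=(1-\alpha)\sqrt{c/2}$ yields $A\ge u^{2/\alpha}$, that is,

$$\boxed{\,\limsup_{f\to0}f^{2/\alpha}\langle X\rangle\ge\left[\frac{(1-\alpha)\sigma}{2-\alpha}\right]^{1/\alpha}}\tag{27}$$

For symmetric bounded noise, the Gaussian exponent is therefore a lower bound.

## VII. Two-Letter Sequences with Identical Correlations

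We now show that every exponent allowed by Eqns. (26) and (27) occurs. We construct stationary ergodic sequences with $\varepsilon_i=-\Delta$ for AT and $\varepsilon_i=+\Delta$ for GC. All of them satisfy

$$\langle\varepsilon_i\rangle=0,\qquad\langle\varepsilon_0\varepsilon_n\rangle=\sigma n^{-\alpha}\quad\text{for every }n\ge1 .\tag{28}$$

Thus the two letters are equally frequent, and the joint law of any two sites is the same in all the examples. The ratio $\rho=\sigma/\Delta^2$ is fixed, and is smaller than a constant depending only on $\alpha$.

The corresponding noise is $\eta(x)=\varepsilon_{\lfloor x+\theta\rfloor}$, with $\theta$ independent and uniform on $[0,1)$. Its autocorrelation is the linear interpolation of that of $\varepsilon$. Its value of $W_f$ differs by at most $2(\Delta+f)$ from

$$\max_{n\ge0}\Big[-\sum_{i=0}^{n-1}\varepsilon_i-fn\Big].\tag{29}$$

This difference does not affect Eqn. (17), so we use Eqn. (29) for $W_f$ in this section.

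### A. The two ends of the interval

Put $u_0=1$ and $u_n=\frac12(1+\rho n^{-\alpha})$ for $n\ge1$, with $\rho\le2/5$. Then $u_n^2\le u_{n-1}u_{n+1}$. For $n\ge2$ this holds because a sum of log-convex functions is log-convex. For $n=1$ it holds because $u_1^2<1/2<u_2$.

By Kaluza's theorem [16], a log-convex sequence with $u_0=1$ and $0<u_n\le1$ is a renewal sequence. That is, there are independent, identically distributed positive integer gaps $\ell$ for which $u_n$ is the probability of a renewal at $n$, given one at $0$.

The renewal equation reads $\langle e^{-s\ell}\rangle=1-1/\hat u(s)$, where for small $s$

$$\hat u(s)=\sum_{n\ge0}u_ne^{-sn}=\frac1{2s}\big[1+\rho\,\Gamma(1-\alpha)s^\alpha+O(s)\big].$$

Hence

$$-\ln\langle e^{-s\ell}\rangle=2s\big[1-\rho\,\Gamma(1-\alpha)s^\alpha+o(s^\alpha)\big].\tag{30}$$

In particular, $\langle\ell\rangle=2$ and $\langle\ell^2\rangle=\infty$.

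Take the stationary version of this renewal process. Place AT at the renewal points and GC elsewhere. The covariance is $4\Delta^2(u_n/2-1/4)=\sigma n^{-\alpha}$, as required.

For $f<\Delta$, the expression in Eqn. (29) increases only at AT sites. From one such site to the next it changes by $Y=2\Delta-(\Delta+f)\ell\le\Delta$. Let $W'$ be the maximum of the random walk started at zero with steps $Y$. Let $\ell_0\ge0$ be the position of the first renewal. Then

$$W_f=\big[W'+\Delta-f-(\Delta+f)\ell_0\big]^+ .$$

Let $\lambda>0$ solve $\langle e^{\lambda Y}\rangle=1$. With $s=\lambda(\Delta+f)$, this equation is

$$-\frac{\ln\langle e^{-s\ell}\rangle}{2s}=\frac{\Delta}{\Delta+f}.$$

The left side decreases strictly from $1$ to $1/2$. The root is therefore unique, and Eqn. (30) gives $\rho\,\Gamma(1-\alpha)s^\alpha\sim f/\Delta$ as $f\to0$.

Stopping the exponential martingale when the walk first exceeds $a\ge0$ gives

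$$e^{-\lambda(a+\Delta)}\le\mathrm{Prob}(W'>a)\le e^{-\lambda a}.$$

Since $\ell_0$ does not depend on $f$, the variable $\lambda W_f$ converges in law to a unit exponential, with uniformly exponential tails. Thus $w\sim1/\lambda\sim\Delta/s$, and Eqn. (17) gives

$$\langle X\rangle\sim\frac{\Delta}{\alpha f}\left[\frac{\Gamma(1-\alpha)\,\sigma}{\Delta f}\right]^{1/\alpha}.\tag{31}$$

This is the stable scaling familiar from queues [8]. It attains Eqn. (26) up to a factor depending only on $\alpha$.

Now exchange the two letters, which leaves Eqn. (28) unchanged. The molecule then begins with $\ell_0$ AT pairs, so $W_f\ge(\Delta-f)\ell_0$. Since $\mathrm{Prob}(\ell_0=n)=\frac12\mathrm{Prob}(\ell>n)$ and $\langle\ell^2\rangle=\infty$, we have $\langle\ell_0\rangle=\infty$. For bounded noise and $f<2\Delta$,

$$\phi(f)\le\phi(2\Delta)+2\Delta\,m(f).\tag{32}$$

Together with Eqn. (15), this gives $\langle X\rangle=\infty$ for all $f<\Delta$. The exchange of letters moves $\nu$ from $1+1/\alpha$ to $\infty$.

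### B. The intermediate exponents

Fix $\gamma$ with $1+1/\alpha<\gamma<\infty$, and set

$$\kappa=\frac{1-\alpha}{\gamma-2}\in(0,\alpha).$$

Then $\gamma\ge2/\alpha$ exactly when $\kappa\le\alpha/2$. We superpose patches of all sizes. The variance at each scale is kept fixed, while the depth of the weakly bound patches is adjusted through $\kappa$.

We start from Pólya's decomposition of a convex covariance into triangles. Put $k(0)=2\sigma$ and $k(n)=\sigma n^{-\alpha}$ for $n\ge1$. For $\ell\ge1$, the second differences $d_\ell=k(\ell-1)-2k(\ell)+k(\ell+1)$ are positive and of order $\sigma\ell^{-2-\alpha}$. They satisfy

$$k(n)=\sum_{\ell\ge1}(\ell-n)^+d_\ell .\tag{33}$$

For $j\ge0$ define

$$s_j^2=\sum_{2^j\le\ell<2^{j+1}}\ell\,d_\ell\asymp\sigma2^{-j\alpha},$$

and take $\rho$ small enough that $\sum_js_j\le\Delta/2$.

At level $j$, cut the lattice into patches by a stationary renewal process. The patch lengths have probabilities proportional to $d_\ell$ on $2^j\le\ell<2^{j+1}$. Give each patch an independent mark with mean zero and variance $s_j^2$, and let $\zeta_i^{(j)}$ be the mark at site $i$. Different levels are independent.

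Sites $0$ and $n$ share a patch with probability $s_j^{-2}\sum(\ell-n)^+d_\ell$, where the sum runs over the lengths of that level. By Eqn. (33), the covariance of $\zeta_i=\sum_j\zeta_i^{(j)}$ is $k(n)$, whatever the distributions of the marks.

To specify the marks, put $a_j=s_j$ for $j<j_0$, and $a_j=\Delta(s_j/\Delta)^{2\kappa/\alpha}$ for $j\ge j_0$. Thus $a_j\asymp2^{-j\kappa}$. There are two cases.

- If $\kappa>\alpha/2$, the mark is $-a_j$ with probability $p_j=s_j^2/(s_j^2+a_j^2)$, and $s_j^2/a_j$ otherwise.
- If $\kappa\le\alpha/2$, then $a_j\ge s_j$. The mark is $+a_j$ or $-a_j$, each with probability $p_j=s_j^2/(2a_j^2)$, and zero otherwise.

In both cases

$$p_ja_j^2\le s_j^2,\qquad\frac{p_j}{1-p_j}\ge\frac{s_j^2}{2a_j^2}.\tag{34}$$

Both $a_j$ and $s_j^2/a_j$ are summable, so we can choose $j_0$ large enough that $|\zeta_i|\le\Delta$.

Given $\zeta$, choose the letters independently, with $\varepsilon_i=\pm\Delta$ having probability $(1\pm\zeta_i/\Delta)/2$. Then Eqn. (28) holds, and the sequence is symmetric when $\gamma\ge2/\alpha$. It is ergodic, being a stationary function of independent mixing Markov chains and independent uniform variables.

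*Lower bound.* Let $w_j(f)$ be the mean of Eqn. (29) for the sequence $\zeta^{(j)}$ alone. Eqn. (29) is convex in the sequence, and the conditional mean of $\varepsilon$ given level $j$ is $\zeta^{(j)}$. Jensen's inequality therefore gives $w\ge w_j$.

Starting at the origin, the mean number of consecutive patches with mark $-a_j$ is $p_j/(1-p_j)$. Each of them, including the incomplete first one, has mean length at least $2^{j-1}$. Marks and lengths are independent, so Eqn. (34) gives

$$w(f)\ge\frac{a_j}{2}\cdot\frac{s_j^2}{2a_j^2}\cdot2^{j-1}=\frac{2^js_j^2}{8a_j}\qquad\text{whenever }f\le a_j/2 .\tag{35}$$

For the largest such $j$ we have $2^{-j\kappa}\asymp f$. The right side is then of order $f^{-1-(1-\alpha)/\kappa}=f^{1-\gamma}$.

*Upper bound.* The maximum of a sum is at most the sum of the maxima, so we may divide the drift $f$ among the components of $\varepsilon$. Let $j_*$ be the smallest index with $\sum_{j>j_*}a_j\le f/3$. Then $2^{-j_*\kappa}\asymp f$. With drift $f/3$, the levels above $j_*$ together contribute nothing.

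Assign a further drift $b=f/3$ to $\varepsilon-\zeta$. Given $\zeta$, these variables are independent, centered, and have range $2\Delta$. By Hoeffding's lemma, the exponential of $2b/\Delta^2$ times the walk in Eqn. (29) is a supermartingale. Its mean maximum is therefore at most $\Delta^2/(2b)=O(1/f)$.

To each level $j\le j_*$ assign the drift

$$f_j=c_1f\,2^{-(j_*-j)(1-\alpha)/2},$$

with $c_1$ chosen so that these sum to at most $f/3$. For one level, the maximum occurs at the origin or at the end of a patch. The incomplete first patch contributes on average at most $2^{j+1}p_ja_j\le2^{j+1}s_j^2/a_j$.

Over each later patch, the increment is at most $-(\text{mark})\,\ell-f_j2^j$. These variables are independent and identically distributed, with mean $-f_j2^j$ and variance at most $4^{j+1}s_j^2$. Kingman's bound [11] states that a random walk with step mean $-b$ and step variance $s^2$ has mean maximum at most $s^2/(2b)$. Hence

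$$w_j(f_j)\le2^{j+1}s_j^2\Big(\frac1{a_j}+\frac1{f_j}\Big).$$

The sums over $j\le j_*$ are geometric and dominated by their last terms. The total is $O(2^{j_*(1-\alpha)}/f)=O(f^{1-\gamma})$.

We have shown that $w\asymp f^{1-\gamma}$. By Eqn. (17),

$$\boxed{\,\langle X\rangle\asymp f^{-\gamma}\,}\tag{36}$$

for the prescribed $\gamma$, with a symmetric sequence whenever $\gamma\ge2/\alpha$.

It remains to obtain $\nu=\infty$ with a symmetric sequence. Use the symmetric marks with $a_j=\Delta/j^2$ for $j\ge j_0$, with $j_0$ large. In Eqn. (35) we may then take $j\asymp f^{-1/2}$, so $w$ grows faster than any power of $1/f$. By Eqns. (15) and (32), so does $\langle X\rangle$. This completes the proof of the table in Section I.

## VIII. Conclusion

We have determined how long range correlations constrain the divergence of the average unzipped length, using only exact identities and inequalities. Stationary disorder never lowers this length below its homogeneous value. The finite limit of Ref. [6] comes from an approximation that violates the sum rule (8). For Gaussian noise the correct law is Eqn. (24), with the exponent $2/\alpha$ at every temperature.

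For bounded noise the exponent is given by Eqn. (23). A correlation decay $t^{-\alpha}$ implies $\nu\ge1+1/\alpha$, and implies $\nu\ge2/\alpha$ under sign symmetry. It implies nothing further about $\nu$, since two-letter sequences with identical pair statistics realize every remaining value. No theory that uses only the autocorrelation function can therefore predict the exponent for such sequences.

The general lower bounds concern the upper limit in Eqn. (6), and hence the usual exponent whenever that exists. We do not claim that the constants in Eqns. (26) and (27) are optimal. All results refer to averages over sequences in the infinite chain, and do not exclude the varied behavior of individual finite molecules reported in Ref. [5].
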